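# Regular stochastic flows common to all forcings and controls for jump diffusions: the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Brownian motion and $p$ a stationary Poisson point process. We ask when the equation
$$dX_t=b(t,X_t)\,dt+\alpha(t,X_t)\,dW_t+\int_{U_0}g(X_{t-},t,z)\,\widetilde N(dt,dz)+dh_t$$
can be solved, outside a single null set, for all initial data, all bounded Lipschitz drifts $b$ and all càdlàg paths $h$ of finite $q$-variation. The drift and the path may then depend arbitrarily on the future of the noise. Suppose that the jumps are summable to the power $\beta\in(1,2]$, with $\beta=2$ in the presence of $W$, and that $q<\beta/(\beta-1)$. We prove that this is possible for all $\alpha,g$ of class $C_b^\gamma$, $\gamma>1$, if and only if
$$\gamma\ \ge\ 1+q\,(1-1/\beta).$$
The critical exponent is included. For $q<\beta$ it lies strictly below the regularity required by the Young and rough path theories. As an application we construct one regular stochastic flow for all controls of a jump diffusion, and we prove a Dynamic Programming Principle (DPP) which holds path by path and at all times simultaneously.

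## 1 Introduction

In deterministic control theory the DPP follows at once from the flow property, because a single flow serves every control. For stochastic equations each control has its own exceptional set. This paper determines how much regularity is needed to remove that dependence.

Bondi and Priola [BP], extending Kunita [Ku04, Ku19], showed that a jump diffusion with Lipschitz coefficients generates a *regular* flow. This is a version of the solution which is càdlàg in the initial and final times, is continuous in the initial point, and has the flow property on one event of full probability. To prove their DPP they built a flow common to a class of countably valued step controls, and treated other controls by approximation in probability. They leave open whether a general control generates a regular flow.

We study the stronger question of a flow common to *all* controls. A control acts as a forcing term, so we begin with
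$$X_t=x+\int_s^t\alpha(u,X_u)\,dW_u+\int_s^t\!\!\int_{U_0}g(X_{u-},u,z)\,\widetilde N(du,dz)+h_t-h_s. \tag{1}$$
When $h$ is a step function, (1) has an obvious pathwise meaning: follow the unforced flow and add the jumps of $h$. Theorem 2 states that, almost surely, this solution map extends continuously to all $h$ of finite $q$-variation, provided $\nabla\alpha$ and $\nabla g$ are Hölder continuous with exponent
$$\theta=q\,(1-1/\beta). \tag{2}$$
Theorem 3 adds all Lipschitz drifts and the large jumps. Theorem 4 shows that no smaller exponent works. Theorems 12 and 13 give the controlled flow and the pathwise DPP.

**Relation to earlier work.** Anticipating drifts and controls have been handled by two methods.

The first conjugates the equation by the unforced flow [OP, DB, BM]. To make the resulting ordinary equation Lipschitz one needs at least two derivatives of the noise coefficients.

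The second uses rough paths [Ly, CFV, RS, FZ]. It underlies the recent theory of pathwise control and duality [DFG, FLZ, BB, BDFF]. For a driver of finite $\beta$-variation it requires $\gamma\ge\beta$, and this is optimal for deterministic drivers [Da]. For Brownian noise it requires $C^2$.

Davie [Da] also proved that a *fixed* Brownian equation is almost surely uniquely solvable when $\gamma>1$, whereas below $C^2$ the null set cannot be chosen independently of the diffusion coefficient. Other low regularity results likewise fix the drift [HL] or assume that the additional signal is adapted [MS].

Formula (2) describes the region between the theories of Itô and Lyons. The noise coefficients are fixed and everything else is free. The exponent $1+\theta$ equals $2-1/\beta$ for $q=1$ and reaches the deterministic threshold $\beta$ at $q=\beta$.

**Method.** We write solutions as $X_t=\varphi_t(Y_t)$, where $\varphi$ is the unforced flow, as in the first method above. We do not solve an equation for $Y$. Instead we bound the linearized equation along $\varphi(Y)$ uniformly over all *deterministic* paths $Y$ of finite $q$-variation. This is done by Dudley's chaining, applied to quotients of stochastic exponentials and run in a random clock which counts the jumps (Section 3).

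At the critical exponent the chaining series diverges logarithmically. This loss can be absorbed, as in Davie's treatment of the deterministic case $\gamma=\beta$. The exponent $3/2$, which (2) gives for $q=1$ and $\beta=2$, also appears in the uniqueness criterion of Catellier and Gubinelli [CG] for additive noise. Our counterexample (Section 6) amplifies a perturbation through successive scales, an idea used for other purposes in [Da, HR].

## 2 Preliminaries and main results on the common flow

Fix $T>0$ and a filtered probability space satisfying the usual hypotheses. Relative to this filtration, $W$ is an $m$-dimensional Brownian motion and $p$ is a stationary Poisson point process on $U$ with characteristic measure $\nu$. We write $N$ and $\widetilde N$ for its counting and compensated measures, and fix $U_0$ with $\nu(U\setminus U_0)<\infty$.

We set $\|F\|_{1+\theta}=\sup|F|+\sup|\nabla F|+[\nabla F]_\theta$, where $[\cdot]_\theta$ is the Hölder seminorm. Matrices carry the operator norm. The $q$-variation seminorm on an interval $I$ is $\|h\|_{q;I}$, and $\|h\|_q=\|h\|_{q;[0,T]}$. The space $\mathcal V^q$ consists of the càdlàg paths with $\|h\|_q<\infty$. A *step path* is right-continuous and piecewise constant, with finitely many jumps.

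**Hypothesis 1.** Let $\beta\in(1,2]$, $q\ge1$ and $\theta=q(1-1/\beta)<1$. The columns $\alpha_i(t,x)$ of $\alpha$ and the map $g(x,t,z)$ are jointly measurable and $\mathbb R^d$-valued. For a constant $K$ and a measurable function $L$,
$$\|\alpha_i(t,\cdot)\|_{1+\theta}\le K,\qquad \|g(\cdot,t,z)\|_{1+\theta}\le L(z)\le\tfrac12\quad(z\in U_0),\qquad \int_{U_0}L^\beta\,d\nu\le K .$$
If $\beta<2$, then $\alpha\equiv0$.

The bound $L\le\frac12$ is not restrictive. The jumps with $L>\frac12$ have finite intensity and a bounded Lipschitz compensator, so Theorem 3 covers them. By convention, $g(\cdot,t,p_t)$ and $L(p_t)$ vanish unless $t$ is a jump time of $p$ with $p_t\in U_0$.

The first lemma is standard. It is proved in Appendix A.

**Lemma 1.** *The solution of (1) with $s=0$, $x=y$, $h=0$ has a version $\varphi_t(y)$ with the following properties almost surely.*

*(a) Each $\varphi_t$ is a diffeomorphism of $\mathbb R^d$. The map $t\mapsto\varphi_t$ is càdlàg for locally uniform convergence, and $\varphi_t=\varphi_{t-}+g(\varphi_{t-},t,p_t)$.*

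*(b) For every $\varepsilon>0$, all large $R$, all $t$ and all $|y|,|y'|\le R$,*
$$|\varphi_t(y)-y|\le R^\varepsilon,\qquad R^{-\varepsilon}|y-y'|\le|\varphi_t(y)-\varphi_t(y')|\le R^\varepsilon|y-y'| .$$

For a step path $Y$ put $\Gamma_t(Y)=\varphi_t(Y_t)-\varphi_t(Y_{t-})$.

**Definition.** Let $h$ be a step path. Let $Y$ be the step path on $[s,T]$ with $\varphi_s(Y_s)=x$ and $\Gamma_t(Y)=\Delta h_t$ for $t>s$. The *orbit* $X=\Psi(s,x,h)$ is given by $X_t=\varphi_t(Y_t)$ for $t\ge s$, and $X_t=x$ for $t\le s$.

**Theorem 2.** *Under Hypothesis 1 there is an almost sure event $\Omega_0$ on which the following holds.*

*(i) $\Psi$ has a unique extension to all $h\in\mathcal V^q$ with this property: for each $R$ there are $C,\chi>0$, depending on $\omega$ and $R$, such that*
$$\|\Psi(s,x,h)-\Psi(s,x',h')\|_\infty\le C\big(|x-x'|+\|h-h'\|_\infty\big)^\chi \tag{3}$$
*for all $s$, whenever $|x|,|x'|,\|h\|_q,\|h'\|_q\le R$.*

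*(ii) $X=\Psi(s,x,h)$ is càdlàg, and on $[s,t]$ it depends only on the increments of $h$ on $[s,t]$. Moreover $X_t=\Psi(u,X_u,h)_t$ for $s\le u\le t$, and $\Delta X_t=g(X_{t-},t,p_t)+\Delta h_t$ for $t>s$.*

*(iii) If the norms in Hypothesis 1 can be taken with an exponent larger than $\theta$, the right side of (3) can be replaced by $C(|x-x'|+\|h-h'\|_q)$.*

*If $h$ is an adapted process with paths in $\mathcal V^q$, then $\Psi(s,x,h)$ is the unique Itô solution of (1).*

A *drift with bound $\ell\in L^1(0,T)$* is a Borel map $b$ with $|b(t,x)|\le\ell(t)$ and $|b(t,x)-b(t,y)|\le\ell(t)|x-y|$.

**Theorem 3.** *Let $\omega\in\Omega_0$. Take any $s$, $x$, $h\in\mathcal V^q$ and drift $b$. Take any finite set of times $\tau_j$ and continuous maps $F_j:\mathbb R^d\to\mathbb R^d$. Then exactly one càdlàg path satisfies*
$$X=\Psi\Big(s,x,\ h+\int_s^{\cdot}b(u,X_u)\,du+\sum_{s<\tau_j\le\cdot}F_j(X_{\tau_j-})\Big). \tag{4}$$
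*Suppose there are no maps $F_j$. If the norms of $x,x',h,h',\ell,\ell'$ are at most $R$, the corresponding solutions satisfy*
$$\|X-X'\|_\infty\le C\Big(|x-x'|+\|h-h'\|_\infty+\int_s^T|b-b'|(u,X'_u)\,du\Big)^\chi , \tag{5}$$
*with $C,\chi>0$ depending only on $\omega$ and $R$.*

The event $\Omega_0$ depends only on $\alpha$ and $g$, so all the other data may be chosen after $\omega$. For example, $h$ may be a fractional Brownian motion of index $H>\frac12$, depending arbitrarily on $W$, when the coefficients are in $C_b^\gamma$ with $\gamma>1+\frac1{2H}$.

**Theorem 4.** *Let $\beta\in(1,2]$, $q\ge1$ and $0<\theta_0<\min\{1,q(1-1/\beta)\}$. There are time-independent coefficients on $\mathbb R^2$ which satisfy the bounds of Hypothesis 1 with $\theta_0$ in place of $\theta$. There is also a countable set $\mathcal H$ of deterministic paths, bounded in the $1/q$-Hölder norm, with the following property.*

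*Let $X^{x,h}$ be the Itô solution of (1) with $s=0$, and let $x_k=(0,2^{-k})$. Almost surely there is a uniformly convergent sequence $h_k\in\mathcal H$ with*
$$\liminf_{k\to\infty}\big|X_T^{x_k,h_k}-X_T^{0,h_k}\big|>0 .$$
*Hence every version of $(x,h)\mapsto X_T^{x,h}$ is almost surely discontinuous on a ball of $\mathcal V^q$ endowed with the uniform distance.*

**Remark (scope).** We assume bounded coefficients, whereas [BP] allows linear growth. For a truncated stable noise of index $\beta_0\in(1,2)$, Theorem 2 covers the exponents above $q(1-1/\beta_0)$, and the proof of Theorem 4 covers those below. The borderline for that particular noise is not decided, because $\int L^{\beta_0}d\nu=\infty$.

## 3 Proof of existence of the common flow with small jumps

### 3.1 A uniform bound for linear equations

Define the *clock*
$$c(t)=t+\sum_{u\le t}L(p_u)^\beta .$$
It is adapted, càdlàg, strictly increasing and almost surely finite. Given $\eta\in(0,1]$, let $S_i=\inf\{t:c(t)\ge i\eta\}\wedge T$. Then $i\eta\le c<(i+1)\eta$ on $[S_i,S_{i+1})$. In particular, $L(p_u)^\beta<\eta$ for $u\in(S_i,S_{i+1})$.

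The next two lemmas are proved in Appendix B.

**Lemma 5.** *Let $M=\int A\cdot dW+\iint_{U_0}G\,d\widetilde N$ be real-valued, with predictable integrands and $A=0$ if $\beta<2$. Suppose $|A|\le\xi$ and $|G|\le\xi L$ for a bounded predictable $\xi$. For $\lambda,v>0$, with probability at least $1-2e^{-v}$,*
$$|M_t|\le \frac v\lambda+(K+2)\lambda^{\beta-1}\int_{(0,t]}\xi^\beta\,dc\qquad\text{for all }t .$$

Fix exponents $q_1,\dots,q_D\ge1$. On $Q=[-1,1]^D$ put $\mathsf d(y,y')=\sum_l|y_l-y_l'|^{q_l}$. A step path in $Q$ is *admissible* if its $l$-th coordinate has $q_l$-variation at most $1$ for every $l$. It is *rational* if its values are rational and its jump times lie in $\mathbb Q\cup\{T\}$.

Fix $i$ and write $S=S_i$, $S'=S_{i+1}$. The process $\zeta_u=(c(u-)-c(S))/\eta$ on $(S,S']$ is predictable and takes values in $[0,1]$.

**Lemma 6.** *For $j\ge1$ there is a deterministic set $\mathcal P_j$ of at most $\exp(C2^j)$ Borel maps $[0,1]\to Q$ with the following property. For every $\omega$ and every admissible $y$, some $P\in\mathcal P_j$ satisfies*
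$$\eta^{-1}\int_{(S,S')}\mathsf d\big(y_{u-},P(\zeta_u)\big)^2\,dc(u)\le C4^{-j}.$$
*Here $C$ depends only on $D$ and the $q_l$.*

Let $A_1(u,y),\dots,A_m(u,y)$ and $G(u,y,z)$ be predictable fields of square matrices, indexed by $y\in Q$. Assume that $I+G$ is invertible, and that $A_l=0$ if $\beta<2$. For a predictable $Q$-valued process $y$, let
$$M^y=\sum_l\int A_l(u,y_u)\,dW^l_u+\iint_{U_0}G(u,y_u,z)\,\widetilde N(du,dz).$$
Let $E^y$ solve $dE^y=dM^y\,E^y_-$ on $[S,S']$, with $E^y_S=I$. A step path is inserted through its left limits.

**Proposition 7.** *Let $n\ge1$ and $\kappa\in(0,1]$, and define $\mu$ by $\mu(x)^\beta=x^{\beta-1}\min\{1,2^nx^\kappa\}$. Assume that*
$$|A_l(u,y)|\le\varepsilon_0\,\eta^{-1/\beta},\qquad |A_l(u,y)-A_l(u,y')|\le\varepsilon\,\eta^{-1/\beta}\mu\big(\mathsf d(y,y')\big), \tag{6}$$
*and that $G$ satisfies the same bounds multiplied by $L(z)$. There is a constant $C_*$, depending only on $\beta,K,\kappa$, the $q_l$ and the dimensions, with the following property. If $\delta:=C_*(\varepsilon_0\sqrt n+\varepsilon n)\le\frac14$, then with probability at least $1-C_*e^{-n}$,*
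$$\sup_{S\le t<S'}|E^y_t-I|\le\delta\qquad\text{for all rational admissible }y .$$

*Proof.* Enumerate the rational admissible paths. Let $\mathcal N_0$ consist of the path $0$. For $j\ge1$, let $\mathcal N_j$ consist of the processes $P(\zeta)$, $P\in\mathcal P_j$, together with the first $j$ rational admissible paths. Then $\#\mathcal N_j\le\exp(C2^j)$.

*Step I: one link.* Take $y\in\mathcal N_j$ and $y'\in\mathcal N_{j-1}$, and mark with a prime the objects attached to $y'$. Let $\tau$ be the first time at which $|E-I|$ or $|E'-I|$ exceeds $\frac12$. Itô's formula gives $(E')^{-1}E-I=\mathcal M-\mathcal A$, where
$$d\mathcal M=(E'_-)^{-1}\,d(M-M')\,E_-,$$
$$d\mathcal A=(E'_-)^{-1}\Big[\sum_lA_l'(A_l-A_l')\,du+\int_{U_0}(I+G')^{-1}G'(G-G')\,N(du,dz)\Big]E_- .$$

Write $\mathsf d_u=\mathsf d(y_u,y'_u)$. Call the pair *close* at $\omega$ if $\eta^{-1}\int_{(S,S')}\mathsf d_u^2\,dc\le C_14^{-j}$, where $C_1$ is a large fixed constant. The measure $\eta^{-1}dc$ has mass at most $1$ on $(S,S')$, and $\beta-1+\kappa\le2$. So for a close pair, Jensen's inequality gives
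$$\eta^{-1}\int_{(S,S')}\mu(\mathsf d_u)^\beta\,dc\le C\,m_j,\qquad m_j:=2^{-j(\beta-1)}\min\{1,2^{n-\kappa j}\}. \tag{7}$$

At the jump times in $(S,S')$ we have $|G'|\le\varepsilon_0\le\frac12$ and $L^2\le\eta^{2/\beta-1}L^\beta$. Hence, for a close pair and for $t\le\tau$, $t<S'$,
$$|\mathcal A_t|\le C\varepsilon_0\varepsilon\,\eta^{-1}\int_{(S,S')}\mu(\mathsf d_u)\,dc\le C\varepsilon\, m_j^{1/\beta}.$$

Apply Lemma 5 to the entries of $\mathcal M$ stopped at $\tau\wedge S'$, with
$$\xi=C\varepsilon\eta^{-1/\beta}\mu(\mathsf d)1_{(S,\tau\wedge S']},\qquad v_j=C_22^j+n,\qquad \lambda^\beta=v_j/(\varepsilon^\beta m_j).$$
For $C_2$ large, the exceptional probabilities, summed over all $j$ and all pairs, are at most $Ce^{-n}$. Outside this set, every close pair satisfies $|\mathcal M_t|\le C\varepsilon v_j^{1-1/\beta}m_j^{1/\beta}$ by (7). Therefore, for $t\le\tau$ and $t<S'$,
$$|(E'_t)^{-1}E_t-I|\le\delta_j:=C\varepsilon\Big(\min\{1,2^{(n-\kappa j)/\beta}\}+\sqrt n\,2^{-j(1-1/\beta)}\Big). \tag{8}$$

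We also compare the path $0$ with $E'\equiv I$. Lemma 5 with $v=n$ and $\xi=C\varepsilon_0\eta^{-1/\beta}1_{(S,\tau\wedge S']}$ gives (8) for this link with $\delta_0=C\varepsilon_0\sqrt n$, outside probability $Ce^{-n}$. For $C_*$ large, $2\sum_{j\ge0}\delta_j\le\delta$.

*Step II: the chain.* Fix $\omega$ outside the exceptional sets. A rational admissible $y$ belongs to some $\mathcal N_J$. Put $y^0=0$ and $y^J=y$, and for $0<j<J$ choose $y^j\in\mathcal N_j$ by Lemma 6. Consecutive elements are close, for a suitable $C_1$.

We show by induction that $|E^{y^j}-I|\le2\sum_{l\le j}\delta_l$ on $[S,S')$. By (8) and the bound for $j-1$, this holds at all $t\le\tau$ with $t<S'$. At those times both processes of the link are within $\frac14$ of $I$. If $\tau<S'$, right-continuity would put one of them at distance at least $\frac12$ from $I$ at time $\tau$. Hence $\tau\ge S'$, and the induction is complete. ∎

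### 3.2 The variation of an orbit

For a deterministic step path $Y$, the process $X=\varphi(Y)$ satisfies almost surely
$$dX_t=\alpha(t,X_{t-})\,dW_t+\int_{U_0}g(X_{t-},t,z)\,\widetilde N(dt,dz)+d\sum_{u\le t}\Gamma_u(Y). \tag{9}$$

In Lemmas 8 and 10 we prove the inequalities for paths built from rational ones. These are countably many, so (9) holds for all of them outside one null set. Each inequality involves only finitely many values of $\varphi$. It extends to arbitrary step paths if we perturb their values and move the jump times and the final time slightly to the right, leaving $T$ fixed. This uses Lemma 1(a) and the right-continuity of $c$.

Put $\sigma_k=2^{-k}$, $R_k=2^{(2q+2)k}$ and $\Lambda_k=2^{k/20}$. By Lemma 1(b), for large $k$ every $\varphi_t$ is $\Lambda_k$-bi-Lipschitz on the ball of radius $2R_k$.

**Lemma 8.** *Almost surely the following holds for all large $k$. If $Y$ is a step path on $[u,t]$ with $|Y|\le R_k$, $\|Y\|_{q;[u,t]}<\sigma_k$ and $c(t)-c(u)<\sigma_k^q$, then*
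$$\Big|\varphi_t(Y_t)-\varphi_t(Y_u)-\sum_{u<v\le t}\Gamma_v(Y)\Big|\le2^{-k/4}\sigma_k . \tag{10}$$

*Proof.* Let $\sigma=\sigma_k$, $\eta=\sigma^q$, $D=d$ and $q_l=q$. Take $y_0\in\sigma\mathbb Z^d$ with $|y_0|\le R_k+d$.

For $F=\alpha_l(v,\cdot)$ or $F=g(\cdot,v,z)$, consider the $(d+1)\times(d+1)$ matrix whose only nonzero block is the upper right column
$$\sigma^{-1}\big[F(\varphi_{v-}(y_0+2\sigma y))-F(\varphi_{v-}(y_0))\big].$$
Multiply it by the predictable indicator that $\varphi_{v-}$ is $\Lambda_k$-Lipschitz on the ball of radius $2R_k$. Products of such matrices vanish, so $E^y-I=M^y-M^y_S$.

These fields are bounded and Lipschitz in $y$, with constant $C\Lambda_k$ (times $L$ for $g$). Since $\beta/q>\beta-1$, condition (6) holds for small $\kappa$, with
$$\varepsilon_0=\varepsilon=C\Lambda_k\eta^{1/\beta}\le C\Lambda_k2^{-k/2}.$$

There are at most $2^{Ck}$ choices of $y_0$ and of $i\le k/\eta$. Apply Proposition 7 with $n$ a large multiple of $k$, and use the Borel–Cantelli lemma. For all large $k$, the process $M^y$ oscillates by at most $Ck\Lambda_k2^{-k/2}$ on each $[S_i,S_{i+1})$, simultaneously for all $y_0$ and all rational admissible $y$.

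Now extend $Y$ by constants, and let $y_0$ be the lattice point nearest to $Y_u$. Then $y=(Y-y_0)/(2\sigma)$ is admissible. By (9), the vector in (10) is $\sigma$ times the increment over $[u,t]$ of the last column of $M^y-M^{\bar y}$, where $\bar y$ is the constant path $y_u$.

The interval $[u,t]$ meets at most two of the intervals $[S_i,S_{i+1})$. The jumps at their endpoints are at most $C\Lambda_k\eta^{1/\beta}$, because $L(p_v)^\beta<\eta$ on $(u,t]$. The vector is thus bounded by $C\sigma k\Lambda_k2^{-k/2}$, which gives (10) for large $k$. ∎

**Proposition 9.** *Almost surely, for each $R$ there is $R_1$ such that every orbit with $|x|,\|h\|_q\le R$ satisfies $\sup|Y|\le R_1$ and $\|Y\|_{q;[s,T]}\le R_1$.*

*Proof.* Take $k$ large, depending on $\omega$ and $R$, and write $\sigma=\sigma_k$, $\Lambda=\Lambda_k$. Let $t^*$ be the first time at which $|Y|>R_k/8$, or $T$ if there is none. By Lemma 1(b), $|Y_s|\le2R+C$ and $|Y|\le R_k$ on $[s,t^*]$. We work on this interval, where $|\Delta Y|\le\Lambda|\Delta h|$.

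For $u<t$, put $v(u,t)=\|Y\|_{q;[u,t]}$ and $w(u,t)=(c(t)-c(u))^{1/q}$. Suppose that both are smaller than $\sigma$. Apply Lemma 8 with the index $l\ge k$ for which $\sigma_{l+1}\le\max\{v,w\}<\sigma_l$. The lower Lipschitz bound then gives
$$|Y_t-Y_u|\le\Lambda|h_t-h_u|+\tfrac12\big(v(u,t)+w(u,t)\big).$$
The same inequality holds on every subinterval, and $v^q$ and $w^q$ are superadditive. Minkowski's inequality yields $v\le\Lambda\|h\|_{q;[u,t]}+\frac12(v+w)$, that is,
$$v(u,t)\le2\Lambda\|h\|_{q;[u,t]}+w(u,t). \tag{11}$$

Cut $[s,t^*]$ at the times when $c(t)+\|h\|^q_{q;[s,t]}$ first reaches a multiple of $(\sigma/8\Lambda)^q$. This gives at most $2^{2qk}$ intervals, each closed on the left.

On each interval the $q$-variation of $Y$ is at most $3\sigma/8$. This follows by induction over the jumps of $h$. A new jump adds at most $\sigma/8$, so (11) applies and restores the bound $3\sigma/8$.

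At the cutting times $Y$ jumps by at most $\Lambda R$. Hence $\|Y\|_{q;[s,t^*]}\le2^{(2q+1)k}$, and so $|Y_{t^*}|\le R_k/8$. Thus $Y$ never leaves this ball and $t^*=T$. ∎

### 3.3 Stability at the critical exponent

Fix $q'$ with $q<q'<\beta/(\beta-1)$, and put $\|\rho\|_*=\|\rho\|_\infty+\|\rho\|_{q'}$.

**Lemma 10.** *Fix integers $R_1$ and $\Lambda$. There is $\eta_0\in(0,\frac18]$ such that the following holds almost surely, on the event where every $\varphi_t$ is $\Lambda$-Lipschitz on the ball of radius $R_1+3d$.*

*For large $n$, put $\eta=\eta_0/n$, $\sigma=\eta^{1/q}$ and $r=2^{-n}$. Let $[u,v)\subset[S_i,S_{i+1})$. Let $Y,Y',\rho$ be step paths such that $Y$ and $Y'$ are bounded by $R_1$ and have $q$-variation at most $\sigma$ on $[u,v)$, and $\|\rho\|_*\le r\eta/2$. Then $V=(\varphi(Y)-\varphi(Y')-\rho,\ r)\in\mathbb R^{d+1}$ satisfies*
$$\sup_{[u,v)}|V|\le2\Big(|V_u|+\sum_{u<t<v}|\Gamma_t(Y)-\Gamma_t(Y')-\Delta\rho_t|\Big).$$

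*Proof.* Let $\|F\|_{1+\theta}\le1$, and let $F_r$ be the mollification of $F$ at scale $r$ by an even kernel. Then
$$|F-F_r|\le Cr^{1+\theta},\qquad|\nabla(F-F_r)|\le Cr^\theta,\qquad|\nabla^2F_r|\le Cr^{\theta-1}.$$
Define
$$\bar F(x,x')=\int_0^1\nabla F_r\big(x'+\lambda(x-x')\big)\,d\lambda,\qquad \hat F(x,x')=\frac{(F-F_r)(x)-(F-F_r)(x')}{r}.$$
Both are bounded, $|\bar F|\le\sup|\nabla F|$, and both have modulus of continuity
$$Ct^\theta\min\{1,(t/r)^{1-\theta}\}. \tag{12}$$
For every vector $\rho$,
$$F(x)-F(x')=\bar F\,(x-x'-\rho)+r\,\big(\hat F+\bar F\rho/r\big). \tag{13}$$

Take $D=3d$ and $y=(y^1,y^2,y^3)$, with exponent $q$ for the coordinates of $y^1,y^2$ and $q'$ for those of $y^3$. Let $y_0,y_0'\in\sigma\mathbb Z^d$ lie in the ball of radius $R_1+d$. For $F=\alpha_l(t,\cdot)$ and $F=g(\cdot,t,z)$, use the matrices
$$\begin{pmatrix}\bar F&\hat F+\eta\bar Fy^3\\0&0\end{pmatrix},\qquad\text{evaluated at }\big(\varphi_{t-}(y_0+2\sigma y^1),\ \varphi_{t-}(y_0'+2\sigma y^2)\big).$$
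Multiply them by the indicator that $\varphi_{t-}$ is $\Lambda$-Lipschitz on the ball in the statement. Since $|\bar g|\le\frac12$, the matrix $I+G$ is invertible.

We check (6). The matrices are bounded, so we can take $\varepsilon_0=C\eta^{1/\beta}\le C\sqrt\eta$. When $y$ changes, the points of evaluation move by at most $C\Lambda(\eta\,\mathsf d)^{1/q}$. Choose $\kappa>0$ with
$$\kappa q\le\min\{1,\beta(1-\theta)\},\qquad\kappa\le\beta/q'-(\beta-1).$$
Since $\theta/q=1-1/\beta$, the modulus (12) is at most $C\eta^{1-1/\beta}\mu(\mathsf d)$. This is where the critical relation (2) is used. The dependence on $y^3$ contributes at most $C\eta\,\mathsf d^{1/q'}$, which obeys the same bound. So (6) holds with $\varepsilon=C\eta$, where $C$ depends on $\Lambda$.

It follows that $\varepsilon_0\sqrt n+\varepsilon n\le C\sqrt{\eta_0}$. Choose $\eta_0$ so small that Proposition 7 applies. The number of choices of $y_0$, $y_0'$ and $i\le n^2$ is polynomial in $n$. By the Borel–Cantelli lemma, for large $n$ we have $|E^y-I|\le\frac14$ on every $[S_i,S_{i+1})$, for all these choices and all rational admissible $y$.

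Extend $Y,Y',\rho$ by constants outside $[u,v)$. Write
$$Y=y_0+2\sigma y^1,\qquad Y'=y_0'+2\sigma y^2,\qquad\rho=r\eta y^3,$$
where $y_0,y_0'$ are the lattice points nearest to $Y_u,Y'_u$. The path $y$ is admissible. By (9) and (13),
$$dV=dM^y\,V_-+d\sum_t(\gamma_t,0),\qquad\gamma_t=\Gamma_t(Y)-\Gamma_t(Y')-\Delta\rho_t .$$
Therefore
$$V_t=E^y_t\Big((E_u^y)^{-1}V_u+\sum_{u<t'\le t}(E^y_{t'})^{-1}(\gamma_{t'},0)\Big).$$
The claim follows, since $|E^y_t|\,|(E^y_{t'})^{-1}|\le\frac53$. ∎

Let $\Omega_0$ be the event on which Lemma 1, Proposition 9 and Lemma 10 (for all integers $R_1,\Lambda$) hold, and on which $c(T)$ and the number of large jumps are finite.

**Proposition 11.** *Let $\omega\in\Omega_0$ and $R>0$. Let $X=\Psi(s,x,h)$ and $X'=\Psi(s,x',h')$ be orbits, and put $Z=X-X'$. Suppose that $h-h'$ has the same jumps on $(s,T]$ as $\rho+B$, where $\rho$ and $B$ are step paths. Suppose also that, for some $\delta\ge0$ and $\ell\ge0$,*
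$$\sum_{u<v\le t}|\Delta B_v|\le\delta+\int_u^t\ell(v)|Z_v|\,dv\qquad\text{for all }s\le u<t\le T. \tag{14}$$
*If $|x|,|x'|,\|h\|_q,\|h'\|_q,\|\rho\|_\infty,\|\rho\|_q,\|\ell\|_{L^1}\le R$, then*
$$\|Z\|_\infty\le C\big(|x-x'|+\|\rho\|_\infty+\delta\big)^\chi ,$$
*where $C,\chi>0$ depend only on $\omega$ and $R$.*

*Proof.* Take $R_1$ from Proposition 9, $\Lambda$ from Lemma 1, and $\eta_0$ from Lemma 10. Put
$$w(t)=c(t)+\int_s^t\ell(u)\,du+\|Y\|^q_{q;[s,t]}+\|Y'\|^q_{q;[s,t]}.$$
Cut $[s,T]$ at the times when $w$ first reaches a multiple of $\eta_0/16$. The number of these *coarse* intervals is bounded in terms of $\omega$ and $R$.

Let $n$ be large, with $\|\rho\|_*\le4^{-n}$, and use the notation of Lemma 10. Cut a coarse interval again whenever $w$ or $c$ first reaches a multiple of $\eta$. This gives at most $n/8+3$ *fine* intervals $[u,v)$, and Lemma 10 applies to each of them.

We have $|Z|\le2|V|$ and $\int_u^v\ell\le\eta\le\frac18$. So Lemma 10 and (14) give
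$$\sup_{[u,v)}|V|\le2|V_u|+2\delta+\tfrac12\sup_{[u,v)}|V| .$$
At the endpoint, (14) gives $|\Delta B_v|\le\delta$. Since $g$ is $\frac12$-Lipschitz, $|V_v|\le2|V_{v-}|+\delta$. Thus $|V|+\delta$ grows at most by the factor $16$ over the closure of a fine interval. Over the closure of a coarse interval starting at $u$,
$$\sup|Z|\le C\,2^{n/2}\big(|Z_u|+2^{-n}+\delta\big).$$

Let $e=|Z_u|+\delta+\|\rho\|_*^{1/2}$. If $e$ is small, choose $n$ with $2^{-n-1}<e\le2^{-n}$, or let $n\to\infty$ when $e=0$. This gives $\sup|Z|\le Ce^{1/2}$. If $e$ is not small, the same bound follows from the boundedness of $Z$.

Iterate over the coarse intervals. Interpolation gives $\|\rho\|_*\le C\|\rho\|_\infty^{1-q/q'}$, which finishes the proof. ∎

### 3.4 Proof of Theorem 2

Proposition 11 with $B=0$ gives (3) for step paths. Every $h\in\mathcal V^q$ is a uniform limit of step paths obtained by sampling it along partitions, and sampling does not increase the $q$-variation. This proves (i). The properties in (ii) are clear for step paths and pass to uniform limits.

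For (iii), repeat the proof of Lemma 10 with $F_r=F$ and $\hat F=0$. The larger Hölder exponent supplies the factor $\mathsf d^\kappa$ in (6). The matrices no longer depend on $r$. Hence the lemma holds with one fixed large $n$ and every $r>0$. Let $r\downarrow2\|\rho\|_*/\eta$ in the proof of Proposition 11, with $\rho_s=0$. The number of fine intervals is now bounded, so $\|Z\|_\infty\le C(|x-x'|+\|\rho\|_*)$. This gives (iii).

Finally, let $h$ be adapted. If $S$ is a stopping time and $y$ is $\mathcal F_S$-measurable, then $\varphi_t(y)$ solves the unforced equation for $t\ge S$. For finitely valued $y$ this is the locality of stochastic integrals. The general case follows from continuity in $y$ and dominated convergence.

Sample $h$ at the successive stopping times at which it has moved by more than $\varepsilon$. By the preceding paragraph, the orbit of the sampled process is adapted and solves (1) with the sampled forcing. Let $\varepsilon\to0$, using (3) and dominated convergence for stochastic integrals. Uniqueness for (1) follows from the Lipschitz condition and Gronwall's lemma. ∎

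## 4 Proof of existence of the common flow with drift and large jumps

We prove Theorem 3. Assume first that there are no maps $F_j$.

*Existence.* The paths $k$ with $k_s=0$ and $|k_t-k_u|\le\int_u^t\ell$ form a compact convex subset of $C([s,T];\mathbb R^d)$, which is bounded in $\mathcal V^q$. By (3), the map
$$k\mapsto\int_s^\cdot b\big(u,\Psi(s,x,h+k)_u\big)\,du$$
is continuous from this set into itself. Schauder's theorem gives a fixed point, hence a solution.

*Stability and uniqueness.* Let $X,X'$ be solutions, and put $k=\int_s^\cdot b(u,X_u)\,du$ and $k'=\int_s^\cdot b'(u,X'_u)\,du$. Sample $h,h',k,k'$ along common partitions $\pi$ whose mesh tends to zero and for which the samples converge uniformly. By (3), the corresponding orbits converge uniformly to $X$ and $X'$.

Let $\rho$ be the sample of $h-h'$, minus its value at $s$. Let $B$ be the sample of $k-k'$. Then (14) holds for the sampled orbits with
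$$\delta=\int_s^T|b-b'|(u,X'_u)\,du+o(1).$$
The term $o(1)$ accounts for the uniform error of the orbits and for the integral of $\ell+\ell'$ over one interval of $\pi$. Proposition 11 gives (5) in the limit. In particular the solution is unique.

*Large jumps.* By Theorem 2(ii), a solution of (4) agrees with the solution just constructed before the first $\tau_j>s$. At that time it must take the value
$$X_{\tau_j-}+g(X_{\tau_j-},\tau_j,p_{\tau_j})+\Delta h_{\tau_j}+F_j(X_{\tau_j-}).$$
Restart from this point and continue. After finitely many steps we obtain a path, which solves (4) by Theorem 2(ii) and is the only solution. ∎

## 5 The Dynamic Programming Principle

### 5.1 One regular flow for all controls

Let $\mathbf C\subset\mathbb R^l$ be nonempty and closed. Consider
$$\begin{aligned}X_t=x&+\int_s^tb(u,X_u,a_u)\,du+\int_s^t\alpha(u,X_u,e_{u-})\,dW_u\\&+\int_s^t\!\!\int_{U_0}g(X_{u-},u,z,e_{u-})\,\widetilde N(du,dz)+\int_s^t\!\!\int_{U\setminus U_0}f(X_{u-},u,z,a_u)\,N(du,dz).\end{aligned}\tag{15}$$
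The control $a$ is any Borel map $[0,T]\to\mathbf C$. The control $e$ is any $\mathbb R^l$-valued path in $\mathcal V^q$.

The choice $a=e_-$ gives the equation of [BP]. Already for $q=1$ it includes all of their step controls. Some restriction on $e$ is unavoidable, since $\int e\,dW$ is unbounded over step functions with $|e|\le1$ (compare [DFG]).

**Hypothesis 2.** The coefficients are jointly measurable. The map $b$ is bounded, uniformly Lipschitz in $x$, and continuous in $a$. The map $f$ is continuous in $(x,a)$. The maps $\alpha$ and $g$ satisfy Hypothesis 1 as functions of $(x,e)$.

**Theorem 12.** *Under Hypothesis 2, on one almost sure event, there are paths $X^{s,x,a,e}$, defined for all $s,x,a,e$, with the following properties.*

*(i) If $a$ is predictable and $e$ is adapted, then $X^{s,x,a,e}$ is the Itô solution of (15).*

*(ii) For $s\le u\le t$, $\ X_t^{s,x,a,e}=X_t^{u,X_u^{s,x,a,e},a,e}$.*

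*(iii) The solution is càdlàg in $t$. Uniformly in $t$, it is continuous in $x$, and it is càdlàg in $s$ locally uniformly in $x$. It is continuous at every $s$ which is not a jump time of $p$.*

*(iv) Suppose that $x_n\to x$, and that $a_n\to a$ almost everywhere and at the large-jump times. Suppose that $e_n\to e$ uniformly, with $\sup_n\|e_n\|_q<\infty$. Then $X^{s,x_n,a_n,e_n}\to X^{s,x,a,e}$ uniformly.*

*Proof.* Apply Theorem 3 in $\mathbb R^{d+l}$, with no noise in the last $l$ coordinates. Use the initial point $(x,e_s)$, the forcing $(0,e)$ and the drift $(b(t,\cdot,a_t),0)$. At the large-jump times $\tau_j$ use the maps $F_j=(f(\cdot,\tau_j,p_{\tau_j},a_{\tau_j}),0)$. The second component of the solution is $e$ on $[s,T]$. We call the first component $X^{s,x,a,e}$.

For (i), the drift and large-jump terms of the Itô solution form an adapted forcing of finite variation. By the last assertion of Theorem 2, the Itô solution therefore solves (4) almost surely. It coincides with $X^{s,x,a,e}$ by uniqueness.

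Uniqueness and Theorem 2(ii) give (ii). To obtain (iv), apply (5) and dominated convergence between large jumps, and use the continuity of $f$ and $g$ at those jumps. The same argument shows that the solution is uniformly continuous in $x$ on bounded sets, uniformly in $s$ and $t$.

It remains to treat the variable $s$. Let $[u,v]$ shrink to $s$, with either $s\le u\le v$ or $u\le v<s$. By (3), $X_t^{u,x,a,e}$ is close to the unforced solution for $t\in[u,v]$. By Lemma 1(a), the unforced solution is close to $x$. Both statements hold locally uniformly in $x$.

Together with (ii) and the uniform continuity in $x$, this gives right-continuity in $s$. As $u\uparrow s$, it also gives $X_s^{u,x,a,e}\to\Theta_s(x)$, where $\Theta_s(x)$ is the image of $x$ under the jump of $p$ at time $s$. So the left limit exists. It equals $x$ for $t<s$ and $X_t^{s,\Theta_s(x),a,e}$ for $t\ge s$. If $p$ does not jump at $s$, then $\Theta_s(x)=x$. ∎

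### 5.2 The pathwise DPP

Suppose now that $\alpha$ and $g$ do not depend on $e$. We may then take $q=1$, so coefficients of class $C_b^{2-1/\beta}$ suffice. Let $\psi(t,x,a)$ be bounded, measurable and continuous in $(x,a)$, and let $j$ be bounded and continuous. Define
$$V(\omega,s,x)=\sup_{a\text{ Borel}}\Big\{\int_s^T\psi(u,X_u^{s,x,a},a_u)\,du+j(X_T^{s,x,a})\Big\}.$$

**Theorem 13.** *On the event of Theorem 12, for all $s\le t\le T$ and all $x$,*
$$V(\omega,s,x)=\sup_{a\text{ Borel}}\Big\{\int_s^t\psi(u,X_u^{s,x,a},a_u)\,du+V\big(\omega,t,X_t^{s,x,a}\big)\Big\}.$$
*In particular, $t$ may be any random time. The function $V$ is measurable in $\omega$ and lower semicontinuous in $x$. The value of the problem with predictable controls is at most $\mathbb E\,V(\cdot,s,x)$.*

*Proof.* The solution on $[s,t]$ uses only $a|_{(s,t]}$, and the solution started at $t$ uses only $a|_{(t,T]}$. These restrictions can be chosen independently. The identity therefore follows from Theorem 12(ii).

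Consider the step controls with jump times in $\mathbb Q$ and values in a countable dense subset of $\mathbf C$. Every Borel control is a limit of such controls, almost everywhere for the measure $dt+\sum_j\delta_{\tau_j}$. By Theorem 12(iv), $V$ is the supremum over this countable family. Each payoff in the family is measurable in $\omega$ and continuous in $x$. The last assertion follows from Theorem 12(i). ∎

## 6 Optimality of the exponent

We prove Theorem 4.

*Step I: the equation.* If $\beta=2$, let $\beta_0=2$ and let $\xi$ be a real Brownian motion. Otherwise choose $\beta_0\in(1,\beta)$ with $\theta_0<q(1-1/\beta_0)$. Let $\xi$ be the symmetric pure-jump Lévy process with Lévy measure $|z|^{-1-\beta_0}1_{\{|z|\le z_0\}}dz$. In both cases, fix $\varepsilon>0$ with
$$\theta_0+\varepsilon<q(1-1/\beta_0). \tag{16}$$

Take smooth functions $\phi,\varpi:\mathbb R\to[0,1]$. The function $\phi$ is supported in $(0.7,3)$ and equals $1$ on $[0.8,2.5]$. The function $\varpi$ is supported in $[0,2]$, with $\varpi(1)=1$. With $r_k=2^{-k}$, put
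$$G(x_1,x_2)=x_2\sum_{k\ge1}r_k^{\theta_0}\,\phi(x_2/r_k)\,\varpi\big((-1)^kx_1/r_k\big).$$
The $k$-th term has first derivatives $O(r_k^{\theta_0})$ and second derivatives $O(r_k^{\theta_0-1})$. At most three terms are nonzero at any point. Hence $\|G\|_{1+\theta_0}<\infty$.

We consider
$$dX^1=dh,\qquad dX^2=G(X_-)\,d\xi ,$$
and identify the scalar path $h$ with the forcing $(h,0)$. The required bounds on the coefficients hold when $z_0\le\frac12$ is small.

The line $x_2=0$ is invariant. Moreover, by the choice of supports,
$$G(x)=x_2\,r_k^{\theta_0}\,\varpi(|x_1|/r_k)\qquad\text{if }(-1)^kx_1\ge0\text{ and }0.8\,r_k\le x_2\le2.5\,r_k . \tag{17}$$

*Step II: favourable blocks.* Call $[Tr_{k+1}^\varepsilon,Tr_k^\varepsilon)$ the $k$-th *stage*. For large $k$, place in it $n_k\ge c\,r_k^{\varepsilon-q}$ disjoint *blocks* of length $r_k^q$.

The *tent* of a block $J$ is the function $h^J$ which moves linearly from $0$ to $(-1)^kr_k$ on the first half of $J$, returns linearly to $0$ on the second half, and vanishes outside $J$. Let $\mathcal H$ be the set of finite sums of distinct tents. Its elements are $1/q$-Hölder with constant at most $4$.

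Let $\ell^J$ be the logarithm of the stochastic exponential of $\int r_k^{\theta_0}\varpi(|h^J|/r_k)\,d\xi$. Put $s_k=r_k^{\theta_0+q/\beta_0}$. Call $J$ *good* if the final value of $\ell^J$ exceeds $s_k$ and $\sup|\ell^J|<Ms_k$.

Rescale $J$ to $[0,1]$ and $\xi$ by the factor $r_k^{-q/\beta_0}$. The rescaled noise can be coupled with an untruncated symmetric $\beta_0$-stable process (Brownian if $\beta_0=2$) so that the two agree with probability tending to one. The difference between $\ell^J$ and the stochastic integral is at most $Cr_k^{2\theta_0}[\xi]_J$, which is of order $s_k^2$ in probability.

So $\ell^J/s_k$ converges in law to the integral of a fixed nonzero function against the stable process. The final value of that integral is a nondegenerate symmetric stable variable. Hence, for a large fixed $M$, a block is good with probability at least some $p_0>0$, for all large $k$.

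The blocks are independent and $\sum1/n_k<\infty$. By Chebyshev's inequality and the Borel–Cantelli lemma, almost surely every stage $k\ge k_0(\omega)$ contains at least $p_0n_k/2$ good blocks. By (16), $n_ks_k\to\infty$. Increasing $k_0$, we can therefore select good blocks in each stage $k\ge k_0$ whose final values add up to a number in $[\log2,\ \log2+Ms_k]$. We may also assume that $2M\sum_{k\ge k_0}s_k\le\frac1{10}$.

*Step III: the cascade.* Let $h_k\in\mathcal H$ be the sum of the selected tents of the stages $k_0,\dots,k$. The sequence $h_k$ converges uniformly.

Start from $x_k=(0,r_k)$. Outside the selected blocks $X^2$ is constant, because $G(0,\cdot)=0$. On a selected block $J$, the increments of $\log X^2$ equal those of $\ell^J$ for as long as (17) applies. This holds almost surely for all $k$ and all members of the countable set $\mathcal H$, by uniqueness for the linear equation.

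The stages occur in the order $k,k-1,\dots,k_0$. By induction, throughout stage $l$,
$$-\tfrac1{10}\le\log(X^2/r_l)\le\log2+\tfrac1{10}.$$
So (17) applies at all these times, and $X^2\ge r_{l-1}$ at the end of stage $l$. In particular $X^2_T\ge r_{k_0-1}$, for every $k\ge k_0$.

Starting from the origin with the same forcing, we have $X^2\equiv0$. This proves Theorem 4. ∎

For $q=1$ the derivatives of the $h_k$ are bounded controls, and they converge pointwise. Thus Theorem 12(iv) fails below the exponent $2-1/\beta$, even when only the drift is controlled.

## Appendix A. Proof of Lemma 1

We use the Burkholder–Davis–Gundy inequality and Kunita's inequality [Ku04, Theorem 2.11]. For $n\ge2$, the latter bounds $\mathbb E\sup_t|\iint G\,d\widetilde N|^n$ by a constant times
$$\mathbb E\Big(\iint|G|^2\,d\nu\,dt\Big)^{n/2}+\mathbb E\iint|G|^n\,d\nu\,dt .$$
Since $\int L^nd\nu<\infty$ for all $n\ge2$, Gronwall's lemma gives
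$$\mathbb E\sup_t|\varphi_t(y)-y|^n\le C_n,\qquad\mathbb E\sup_t|\varphi_t(y)-\varphi_t(y')|^n\le C_n|y-y'|^n .$$

Let $J^{y,y'}$ solve the linear matrix equation, started at $I$, whose coefficients are the averages of $\nabla\alpha_l$ and $\nabla g$ over the segment joining $\varphi_{t-}(y')$ to $\varphi_{t-}(y)$. Then
$$\varphi_t(y)-\varphi_t(y')=J_t^{y,y'}(y-y'). \tag{18}$$
Since $|\nabla g|\le\frac12$, the matrix $J$ is invertible. Its inverse also solves a linear equation with bounded coefficients which are $\theta$-Hölder in the two endpoints.

The same inequalities show that $\sup_t|J_t^{\pm1}|$ has moments of all orders, bounded uniformly in $(y,y')$. They also show that increments of $J^{\pm1}$ in $(y,y')$ are $\theta$-Hölder in every $L^n$, for the supremum norm in $t$.

Kolmogorov's criterion, used for the supremum norm as in [BP, Section 3.1], gives versions of $\varphi$ and $J^{\pm1}$ which are continuous in the space variables, uniformly in $t$. Their suprema over unit cubes (with $\varphi_t(y)-y$ in place of $\varphi$) have uniformly bounded moments of all orders. By the Borel–Cantelli lemma they are $O(R^\varepsilon)$ on the ball of radius $R$, for every $\varepsilon>0$.

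By (18), $\varphi_t$ is $C^1$, with invertible derivative $J_t^{y,y}$. It is proper, hence a diffeomorphism by Hadamard's theorem. Identity (18) and the bounds on $J^{\pm1}$ give (b). The remaining assertions in (a) hold for rational $y$ and extend by equicontinuity. ∎

## Appendix B. Proofs of Lemmas 5 and 6

*Proof of Lemma 5.* This is a self-normalized inequality of the type studied in [De]. For every real $x$,
$$e^{x-|x|^\beta}\le1+x+|x|^\beta .$$
For $|x|\le1$ this follows from $e^x\le1+x+x^2$. For $|x|>1$ the left side is at most $1$ and the right side is at least $1$.

By Itô's formula, the process
$$\exp\Big(\lambda M_t-\frac{\lambda^2}2\int_0^t|A|^2du-\int_0^t\!\!\int_{U_0}|\lambda G|^\beta\,\big(N(du,dz)+\nu(dz)\,du\big)\Big)$$
is therefore a positive supermartingale starting at $1$. It exceeds $e^v$ with probability at most $e^{-v}$. The subtracted terms are at most $(K+2)\lambda^\beta\int_{(0,t]}\xi^\beta dc$. Apply this to $M$ and to $-M$. ∎

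*Proof of Lemma 6.* We use two entropy bounds [VW, Theorems 2.7.1 and 2.7.5].

- A ball of $C^{a}([0,1])$, $0<a\le1$, has an $\epsilon$-net in the supremum norm with at most $\exp(C\epsilon^{-1/a})$ elements.
- The nondecreasing functions $[0,1]\to[0,1]$ are covered by $\exp(C/\epsilon)$ brackets $[\underline v,\overline v]$ with $\|\overline v-\underline v\|_{L^2}\le\epsilon$.

The net can be chosen inside the class under consideration. Replacing $\overline v(x)$ by $1\wedge\inf_{x'\ge x}\overline v(x')$, we may take the upper functions to be nondecreasing and $[0,1]$-valued.

For admissible $y$, put $\varrho(t)=D^{-1}\sum_l\|y^l\|^{q_l}_{q_l;[0,t]}$. This is a nondecreasing step path in $[0,1]$, and $|y^l_t-y^l_u|^{q_l}\le D|\varrho(t)-\varrho(u)|$. Hence $y=F\circ\varrho$, where $F:[0,1]\to Q$ and $F_l$ is $1/q_l$-Hölder with constant at most $D$.

Let $\mathcal P_j$ consist of the maps $\widetilde F\circ\overline v$. Here each $\widetilde F_l$ runs over a $2^{-j/q_l}$-net of the corresponding Hölder class, and $\overline v$ runs over the upper functions for $\epsilon=2^{-j}$. The cardinality is at most $\exp(C2^j)$.

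For $x\in[0,1]$ define
$$u(x)=\inf\{u\ge S:\ c(u)-c(S)>\eta x\}\wedge S',\qquad v(x)=\varrho(u(x)-),$$
with $\varrho(0-)=0$. The function $v$ is nondecreasing. Choose $\overline v\ge v$ with $\|\overline v-v\|_{L^2}\le2^{-j}$.

The map $u(\cdot)$ sends Lebesgue measure on $\{x:S<u(x)<S'\}$ to the measure $\eta^{-1}dc$ on $(S,S')$. On this set, $\zeta_{u(x)}\le x$ and $u(\zeta_{u(x)})=u(x)$. Since $\overline v$ is nondecreasing,
$$0\le\overline v(\zeta_{u(x)})-\varrho(u(x)-)\le\overline v(x)-v(x).$$
This one-sided approximation controls the error at the atoms of the clock. It gives
$$\eta^{-1}\int_{(S,S')}\big|\overline v(\zeta_u)-\varrho(u-)\big|^2\,dc(u)\le4^{-j}.$$
Finally, choose $\widetilde F$ in the net close to $F$. Then
$$\mathsf d\big(y_{u-},\widetilde F(\overline v(\zeta_u))\big)\le C\big(2^{-j}+|\overline v(\zeta_u)-\varrho(u-)|\big),$$
and the lemma follows. ∎
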